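\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GG}{\Gamma^{*,\infty}_{A_p,\rho}}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\jv}{\langle v\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Entire functions of Shubin operators]{Entire functions of Shubin operators: Short proofs of hypoellipticity, Weyl asymptotics, and the index formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\frenchspacing

\begin{abstract}
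Let $a$ be an elliptic Shubin polynomial and $P$ a suitable entire function. Pilipovi\'c, Prangoski and Vindas proved that $P(a^w)$ and $(P\circ a)^w$ are hypoelliptic operators of infinite order. We give a short proof of their theorem, with all of its estimates, from one inequality for the $\#$-product and a ratio test. The proof also covers the critical value of the Gevrey parameter. We then derive the Weyl formulae for lower order perturbations of these operators from the min-max principle, with no heat kernel analysis. In the last part we shorten the proof of the infinite order Fedosov-H\"ormander formula and remove its radiality hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Every polynomial in an elliptic Shubin differential operator $a^w$ is again elliptic. The corresponding question for a power series $P(a^w)$ leads outside the Weyl-H\"ormander calculus, since the symbol grows faster than any power. A calculus for such symbols, based on the classes $\GG$, was developed in \cite{Pra,CPP,PP1}. Pilipovi\'c, Prangoski and Vindas \cite{PPV} showed that it accommodates $P(a^w)$ for a large family of entire functions $P$. Their central result \cite[Theorem 3.6]{PPV} compares the Weyl symbol of $P(a^w)$ with $P\circ a$, to all orders of differentiation, and concludes that both are hypoelliptic. They deduce global Gelfand-Shilov regularity and Weyl formulae \cite[Theorem 3.9]{PPV}. For instance, the eigenvalue counting function of
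\[
\Id+\sum_{n=1}^\infty \frac{(|x|^2-\Delta)^n}{n^{2sn}}+\mbox{``lower order terms''}
\]
is asymptotic to a multiple of $(\ln\lambda)^{2ds}$. They also establish an index formula for elliptic systems of infinite order \cite[Theorem 5.10]{PPV}.

The main purpose of this article is to give a simpler proof of the first of these theorems; this is Theorem \ref{main} below. The proof in \cite{PPV}, the only one known to us, expands the $n$-th $\#$-power of $a$ over arrays of $n(n-1)$ multi-indices. It then splits the resulting series by H\"older's inequality and distinguishes three cases, according to the relative sizes of the order of differentiation and of $a(w)$. We instead control all derivatives at a point $w$ by the single quantity $\|p\|_\tau=\sup_\gamma\tau^{-|\gamma|}|D^\gamma p(w)|$. The parameters $\tau$ add under multiplication, so we give the parameter $\tau/n$ to each of the $n$ factors. The total cost of non-commutativity is then $O(\tau^2)$, uniformly in $n$. What is left is one numerical series, in which no order of differentiation appears.

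The other two theorems also admit shorter proofs. In \cite{PPV} the Weyl formulae are obtained from \cite[Theorem 5.1]{PPV-BMS}, which rests on an infinite order heat parametrix and Tauberian theory. We observe that the perturbations involved are relatively compact. This gives the stronger statement $\lambda_j\sim P(\mu_j)$, where the $\mu_j$ are the eigenvalues of $a^w$. For the index formula we need neither a matrix parametrix nor the Fa\`a di Bruno estimates of \cite{PPV}, and the weight need not be comparable to a radial function. No result of \cite{PPV} is used. The background results on which we rely are stated in Section \ref{prel}, and the proof of Theorem \ref{main} needs none of them beyond the composition formula for differential operators.

Several ingredients are old. The norms $\|\cdot\|_\tau$ come from Cauchy's method of majorants, and bilinear estimates akin to \eqref{bil} underlie the work on convergent star products \cite{OMMY,Sol,Wal}. Our contribution is to apply them at a single point, with a parameter adapted to both $w$ and $n$. The stability of eigenvalue asymptotics under relatively compact perturbations is a classical principle (cf. \cite[Chapters II and V]{GK}), and the unperturbed operator $P(a^w)$ was already treated by spectral mapping in \cite[Remark 3.12]{PPV}. The reduction of the index problem to order zero by a positive scalar symbol is taken from \cite{PPV}. Section \ref{sob} adapts standard finite order arguments \cite{Hor,NR}. See \cite{PP2} for the index formula with general weights in the finite order calculus.

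\section{Preliminaries}\label{prel}

\subsection{Notation}

We write $w=(x,\xi)\in\RR^{2d}$, $\jw=(1+|w|^2)^{1/2}$ and $D=-i\partial$. The set $Q_B^c$ consists of the points with $\max\{\langle x\rangle,\langle\xi\rangle\}\geq B$. Norms without subscript refer to $L^2(\RR^d)$. For positive sequences, $M_p\subset N_p$ (respectively $M_p\prec N_p$) means that $M_p\leq C_LL^pN_p$ for some (respectively every) $L>0$.

The standing assumptions are those of \cite{PPV}. We fix $0<\rho\leq1$ and log-convex sequences $A_p,M_p$ with $A_0=A_1=M_0=M_1=1$ and $A_p\subset M_p^\rho$. In the notation of \cite{Kom}, $M_p$ satisfies $(M.2)$ and $(M.3)$, and $A_p$ satisfies $(M.2)$ and $(M.3)'$; moreover, $A_p/p!$ is log-convex. In particular, $p!\prec A_p$ \cite[Lemma 4.1]{Kom}. We put $A_\gamma=A_{|\gamma|}$ and $M(t)=\sup_p\ln(t^p/M_p)$.

The symbol $*$ stands for the Beurling case $(M_p)$ or the Roumieu case $\{M_p\}$, and alternatives introduced by ``resp.'' refer to the latter. The Gelfand-Shilov space $\SSS^*=\SSS^*(\RR^d)$ consists of the functions with $|D^\alpha\varphi(x)|\leq C_ll^{-|\alpha|}M_{|\alpha|}e^{-M(l|x|)}$ for every (resp. some) $l>0$. It is a Montel space, and $\SSS'^*$ is its strong dual. A function has \emph{ultrapolynomial growth} if it is $O(e^{M(l|w|)})$ for some (resp. every) $l>0$. A \emph{weight} is a positive continuous function $f$ on $\RR^{2d}$ such that $f$ and $1/f$ have ultrapolynomial growth. By $(M.2)$, products of weights are weights.

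\subsection{Symbol classes and symbolic calculus}

The class $\GG$ consists of the smooth functions $p$ on $\RR^{2d}$ for which
\begin{equation}\label{norm}
\sup_{\alpha,\beta,w}\frac{|D_\xi^\alpha D_x^\beta p(w)|\,\jw^{\rho|\alpha+\beta|}}{h^{|\alpha+\beta|}A_\alpha A_\beta\, e^{M(l|x|)+M(l|\xi|)}}
\end{equation}
is finite for some $l$ and all $h$ (resp. for some $h$ and all $l$). It carries the corresponding inductive limit topology of Fr\'echet spaces. Given a weight $f$, we write $p\precsim f$ if for every $h>0$ there is $C$ (resp. there are $h,C$) such that
\[
|D^\gamma p(w)|\leq Ch^{|\gamma|}A_\gamma f(w)\jw^{-\rho|\gamma|},\qquad \gamma\in\NN^{2d},\ w\in\RR^{2d}.
\]
This implies $p\in\GG$. For $p\in\GG$ it suffices to check it outside a compact set. We call $p$ \emph{$f$-elliptic} if $p\precsim f$ and $|p|/f$ is bounded away from zero outside a compact set. Such a symbol is \emph{hypoelliptic} in the sense of \cite{CPP}: outside a compact set, $1/p$ has ultrapolynomial growth and the last estimate holds with $|p|$ in place of $f$.

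Continuous operators $\SSS'^*\to\SSS^*$ are called \emph{regularising}, and $\equiv$ denotes equality modulo them. Since $\SSS^*$ is a Montel space, they are compact on $L^2$. We use the following basic properties of the Weyl quantisation $p\mapsto p^w$.

\begin{itemize}
\item[(C1)] It is continuous from $\GG$ into $\mathcal L_b(\SSS^*)$ and into $\mathcal L_b(\SSS'^*)$, and $\overline p^{\,w}$ is the formal adjoint of $p^w$ \cite[Proposition 3.1]{PP1}.
\item[(C2)] If $p\precsim f$ and $q\precsim g$, then $pq\precsim fg$ and $p^wq^w\equiv(pq+r)^w$ with $r\precsim fg\jw^{-2\rho}$ \cite[Theorem 4.2, Corollary 4.3]{PP1}.
\item[(C3)] If $p$ is $f$-elliptic, it has a parametrix $q\precsim1/f$, that is, $q^wp^w\equiv p^wq^w\equiv\Id$ (\cite[Proposition 5.2, Subsection 6.2.1]{PP1}, \cite[Remark 8.7]{PPV-BMS}). Hence $p^w$ is \emph{globally regular}: if $u\in\SSS'^*$ and $p^wu\in\SSS^*$, then $u\in\SSS^*$.
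\item[(C4)] On $L^2$, the operator $p^w$ is bounded if $p\precsim1$, and compact if $p\precsim\jw^{-\rho}$ \cite[Section 24]{Shubin}.
\end{itemize}

For polynomials $p,q$ one has exactly $p^wq^w=(p\#q)^w$, where
\begin{equation}\label{sharp}
p\#q=\sum_{\alpha,\beta\in\NN^d}\frac{(-1)^{|\beta|}}{\alpha!\beta!2^{|\alpha+\beta|}}\,\partial_\xi^\alpha D_x^\beta p\cdot\partial_\xi^\beta D_x^\alpha q
\end{equation}
is a finite sum. We denote by $p^{\#n}$ the Weyl symbol of $(p^w)^n$; it is written $p^{(\#n)}$ in \cite{PPV}. If $p$ is real, then $(p^w)^n$ is symmetric, so $p^{\#n}$ is real.

\subsection{Two classical theorems of finite order}\label{classical}

Let $a$ be a real polynomial of degree $m\geq2$ whose principal part $a'$ is positive on $\RR^{2d}\setminus\{0\}$. Then $L^2$ has an orthonormal basis of eigenfunctions $u_j$ of $a^w$, with eigenvalues $\mu_0\leq\mu_1\leq\dots$ satisfying \cite[Sections 26 and 30]{Shubin}
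\begin{equation}\label{weyl}
\mu_j\sim(j/c)^{m/(2d)},\qquad c=\frac{1}{2d(2\pi)^d}\int_{\mathbb S^{2d-1}}a'(\vartheta)^{-2d/m}\,d\vartheta.
\end{equation}

Next, let $\mathbf c$ be a square matrix of symbols with $D^\gamma\mathbf c=O(\jw^{-\rho|\gamma|})$ for each $\gamma$. Suppose that $\mathbf c^{-1}$ exists and is bounded for $|w|\geq R$. The Fedosov-H\"ormander theorem \cite[Theorem 7.3]{Hor} states that $\mathbf c^w$ is Fredholm on vector-valued $L^2$, with index
\begin{equation}\label{FH}
I_R(\mathbf c)=-\frac{(d-1)!}{(2d-1)!(2\pi i)^d}\int_{|w|=R}\operatorname{tr}(\mathbf c^{-1}d\mathbf c)^{2d-1}.
\end{equation}
The sphere has the boundary orientation induced by $d\xi_1\wedge dx_1\wedge\dots\wedge d\xi_d\wedge dx_d$.

\section{Power series of elliptic Shubin operators}

\subsection{Iterated $\#$-products at a point}

Fix $w\in\RR^{2d}$. For $\lambda>0$ and a smooth function $p$, put
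\[
\|p\|_\lambda=\sup_{\gamma\in\NN^{2d}}\lambda^{-|\gamma|}|D^\gamma p(w)|.
\]
The dependence on $w$ is suppressed in the notation.

\begin{lemma}\label{powers}
For polynomials $p,p_1,\dots,p_n$, $n\geq1$, and $0<\tau\leq1$,
\[
\|p_1\cdots p_n\|_\tau\leq\prod_{k=1}^n\|p_k\|_{\tau/n},\qquad \|p^{\#n}-p^n\|_\tau\leq e^d\tau^2\|p\|_{\tau/n}^n.
\]
\end{lemma}

\begin{proof}
Leibniz' rule and the binomial theorem give $\|pq\|_{\lambda+\mu}\leq\|p\|_\lambda\|q\|_\mu$, which proves the first inequality. Also $\|D^\gamma p\|_\lambda\leq\lambda^{|\gamma|}\|p\|_\lambda$. Apply these two facts to each term of \eqref{sharp} other than $pq$. Since $\sum_{\alpha,\beta}(\lambda\mu/2)^{|\alpha+\beta|}/(\alpha!\beta!)=e^{d\lambda\mu}$, we obtain
\begin{equation}\label{bil}
\|p\#q-pq\|_{\lambda+\mu}\leq(e^{d\lambda\mu}-1)\|p\|_\lambda\|q\|_\mu.
\end{equation}
Put $\Lambda_n=e^{d\lambda^2n(n-1)/2}$. We claim that $\|p^{\#n}-p^n\|_{n\lambda}\leq(\Lambda_n-1)\|p\|_\lambda^n$. This is trivial for $n=1$. If it holds for $n$, then $\|p^{\#n}\|_{n\lambda}\leq\Lambda_n\|p\|_\lambda^n$, and \eqref{bil} gives
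\begin{align*}
\|p^{\#(n+1)}-p^{n+1}\|_{(n+1)\lambda}
&\leq\|p^{\#n}\#p-p^{\#n}p\|_{(n+1)\lambda}+\|(p^{\#n}-p^n)p\|_{(n+1)\lambda}\\
&\leq\big((e^{dn\lambda^2}-1)\Lambda_n+\Lambda_n-1\big)\|p\|_\lambda^{n+1}=(\Lambda_{n+1}-1)\|p\|_\lambda^{n+1}.
\end{align*}
Finally, for $\lambda=\tau/n$ we have $\Lambda_n-1\leq e^{d\tau^2}-1\leq e^d\tau^2$.
\end{proof}

\subsection{Hypoellipticity of the series}\label{series}

For the rest of this section, $a$, $a'$ and $m$ are as in Subsection \ref{classical}, and $\rho<1$. We fix $s\geq1/(1-\rho)$ with $M_p\subset p!^s$ (resp. $M_p\prec p!^s$); note that $s>1$. We also fix a positive sequence $\widehat M_n$ such that $\widehat M_0=1$ and, for some $C_0\geq1$,
\[
C_0^{n-k}\frac{\widehat M_n}{(nm)!^s}\geq\frac{\widehat M_k}{(km)!^s},\qquad n\geq k\geq0.
\]
These are the hypotheses of \cite[Theorem 3.6]{PPV}, except that $s=1/(1-\rho)$ is now allowed. Set $\zeta_n=1/\widehat M_n$. The choices $k=0$ and $k=n-1$ give
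\begin{equation}\label{coef}
\zeta_n\leq C_0^n(nm)!^{-s},\qquad \zeta_n\leq C_0n^{-ms}\zeta_{n-1}\quad(n\geq1).
\end{equation}
We consider
\[
P(t)=\sum_{n=0}^\infty\zeta_nt^n,\qquad F=\sum_{n=0}^\infty\zeta_na^{\#n}.
\]

\begin{lemma}\label{ratio}
If $r,\kappa>0$ and $2C_0(e\kappa^sr^{1-s})^m\leq1$, then
\[
\sum_{n=0}^\infty\zeta_n\max\{r,\kappa n\}^{mn}\leq2P(r^m).
\]
\end{lemma}

\begin{proof}
Denote the terms by $t_n$, and let $N$ be the integer part of $r/\kappa$. For $n\leq N$ we have $t_n=\zeta_nr^{mn}$, so these terms sum to at most $P(r^m)$. For $n>N$ we use \eqref{coef}, the inequality $n^n\leq en(n-1)^{n-1}$ (with $0^0=1$) and $n>r/\kappa$:
\[
\frac{t_n}{t_{n-1}}\leq\frac{\zeta_n(\kappa n)^{mn}}{\zeta_{n-1}(\kappa(n-1))^{m(n-1)}}\leq C_0(e\kappa n^{1-s})^m\leq C_0(e\kappa^sr^{1-s})^m\leq\frac12.
\]
Hence $\sum_{n>N}t_n\leq t_N\leq P(r^m)$.
\end{proof}

We can now prove the main theorem.

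\begin{theorem}\label{main}
Under the above hypotheses, the following hold.
\begin{itemize}
\item[$(i)$] The functions $P(|a(w)|)$ and $P(|a'(w)|)$ are continuous and have ultrapolynomial growth.
\item[$(ii)$] The series defining $F$, $P\circ a$ and $P\circ a'$ converge absolutely in $\Gamma^{*,\infty}_{A_p,1}$.
\item[$(iii)$] There are $C,B>1$ such that, for all $w\in Q_B^c$ and $\gamma\in\NN^{2d}$,
\begin{gather*}
|D^\gamma F(w)|+|D^\gamma(P\circ a)(w)|\leq C^{|\gamma|+1}P(a(w))\jw^{-\rho|\gamma|},\\
|D^\gamma(F-P\circ a)(w)|\leq C^{|\gamma|+1}P(a(w))\jw^{-\rho(|\gamma|+2)}.
\end{gather*}
\item[$(iv)$] There are $C,B>1$ such that, for all $w\in Q_B^c$ and $\gamma\in\NN^{2d}$,
\begin{gather*}
|D^\gamma(P\circ a')(w)|\leq C^{|\gamma|+1}P(a'(w))\jw^{-\rho|\gamma|},\\
|D^\gamma(F-P\circ a')(w)|\leq C^{|\gamma|+1}P(a'(w))\jw^{-\rho(|\gamma|+1)}.
\end{gather*}
\end{itemize}
In particular, $F$, $P\circ a$ and $P\circ a'$ are $(P\circ a')$-elliptic, hence $\GG$-hypoelliptic.
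\end{theorem}

\begin{proof}
Throughout, $p$ denotes $a$ or $a'$.

We start with $(i)$ and $(ii)$. Choose $K_0$ such that $|D^\gamma p(w)|\leq K_0\jw^{m-|\gamma|}$ for all $w$ and $\gamma$. For $n\geq1$ take $\tau=n/(n+\jw)$. Then
\[
\|p\|_{\tau/n}\leq K_0(n+\jw)^m,\qquad \tau^{|\gamma|}\leq(n/\jw)^{|\gamma|}\leq e^n|\gamma|!\jw^{-|\gamma|}.
\]
With $y=\max\{|x|,|\xi|\}$ we have $n+\jw\leq4\max\{n,y\}$, and $y^{mn}\leq l^{-mn}M_{mn}e^{M(ly)}$ for every $l>0$. Let $g_n$ be $p^n$ or $p^{\#n}$. Lemma \ref{powers} and \eqref{coef} give
\begin{gather*}
\zeta_n|D^\gamma g_n(w)|\leq(1+e^d)\,\varepsilon_n(l)\,|\gamma|!\jw^{-|\gamma|}e^{M(ly)},\\
\varepsilon_n(l)=(4^meK_0C_0)^n\,\frac{n^{mn}+l^{-mn}M_{mn}}{(mn)!^s}.
\end{gather*}
The series $\sum_n\varepsilon_n(l)$ converges for large $l$ (resp. for all $l$), because $s>1$ and $M_p\subset p!^s$ (resp. $M_p\prec p!^s$). Taking $\gamma=0$ proves $(i)$. Since $p!\prec A_p$, we also obtain absolute convergence in the norms \eqref{norm} with $\rho=1$, for these $l$ and every $h$. This proves $(ii)$ and justifies termwise differentiation.

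We turn to $(iii)$ and $(iv)$. Put $a''=a-a'$. By ellipticity there are $K,B\geq2$ such that, on $Q_B^c$, we have $p(w)>0$ and the number $r=p(w)^{1/m}$ satisfies
\begin{equation}\label{ell}
r\geq\jw/K,\qquad|D^\gamma p(w)|\leq K^{|\gamma|}r^{m-|\gamma|},\qquad|D^\gamma a''(w)|\leq K^{|\gamma|+1}r^{m-1-|\gamma|}.
\end{equation}
This time we take
\[
\tau=L\jw^{-\rho},\qquad\kappa=K/\tau,\qquad R_n=\max\{r,\kappa n\}.
\]
Since $s(1-\rho)\geq1$,
\[
\kappa^sr^{1-s}\leq K^{2s-1}L^{-s}\jw^{1-s(1-\rho)}\leq K^{2s-1}L^{-s}.
\]
We can therefore fix $L\geq1$, independent of $w$, so that Lemma \ref{ratio} applies. We then enlarge $B$ so that $\tau\leq1$ on $Q_B^c$. As $\deg p=m$ and $\deg a''\leq m-1$, the bounds \eqref{ell} give, for $n\geq1$,
\[
\|p\|_{\tau/n}\leq R_n^m,\qquad\|a''\|_{\tau/n}\leq KR_n^{m-1}\leq(\tau/n)R_n^m.
\]
By Lemma \ref{powers}, $\|p^n\|_\tau\leq R_n^{mn}$ and $\|p^{\#n}-p^n\|_\tau\leq e^d\tau^2R_n^{mn}$. When $p=a'$, the same lemma also gives
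\[
\|a^n-a'^{\,n}\|_\tau\leq\sum_{k=1}^n\binom nk\|a''\|_{\tau/n}^k\|a'\|_{\tau/n}^{n-k}\leq\big((1+\tau/n)^n-1\big)R_n^{mn}\leq2\tau R_n^{mn}.
\]
Multiply these three inequalities by $\zeta_n$ and sum by Lemma \ref{ratio}:
\begin{gather*}
\|P\circ p\|_\tau\leq2P(p(w)),\qquad\|F-P\circ a\|_\tau\leq2e^d\tau^2P(a(w)),\\
\|P\circ a-P\circ a'\|_\tau\leq4\tau P(a'(w)).
\end{gather*}
The last inequality implies $P(a(w))\leq5P(a'(w))$, and so
\[
\|F\|_\tau\leq(2+2e^d)P(a(w)),\qquad\|F-P\circ a'\|_\tau\leq(10e^d+4)\tau P(a'(w)).
\]
Since $|D^\gamma g(w)|\leq L^{|\gamma|}\jw^{-\rho|\gamma|}\|g\|_\tau$ for any smooth $g$, this proves $(iii)$ and $(iv)$.

Finally, $f=P\circ a'\geq1$ is a weight by $(i)$. For every $h>0$ we have $C^{|\gamma|}=O(h^{|\gamma|}A_\gamma)$, so all three symbols are $\precsim f$. Each of them is $f\cdot(1+O(\tau))$ at infinity, hence $f$-elliptic.
\end{proof}

Part $(ii)$ and (C1) identify the operator with symbol $F$.

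\begin{corollary}\label{op}
The series $P(a^w)=\sum_n\zeta_n(a^w)^n$ converges absolutely in $\mathcal L_b(\SSS^*)$ and in $\mathcal L_b(\SSS'^*)$. Its sum is $F^w$, and $F$ is real.
\end{corollary}

\begin{remark}
The condition $s\geq1/(1-\rho)$ is sharp. For $\widehat M_n=(nm)!^s$ and large $t$, a single term with $mn$ close to $t^{1/(ms)}/e$ shows that $\ln P(t)\geq\delta t^{1/(ms)}$ for some $\delta>0$. On the other hand, integrating $(iii)$ with $|\gamma|=1$ along rays gives $\ln P(a(w))=O(\jw^{1-\rho})$.
\end{remark}

\subsection{Spectral asymptotics}

Let $\widehat M(y)=\sup_n\ln(\zeta_ny^n)$, $y>0$, and let $\mu_j$ and $c$ be as in \eqref{weyl}. Inverse functions are taken near $+\infty$. The next result contains \cite[Theorem 3.9]{PPV}, where \eqref{as3} is proved for log-convex $\widehat M_n$.

\begin{theorem}\label{spec}
Let $b$ be a real symbol with $b\precsim(P\circ a')\jw^{-\rho}$, and let $\mathcal A$ be either $P(a^w)+b^w$ or $(P\circ a)^w+b^w$. Then $\mathcal A$ is hypoelliptic, globally regular and essentially self-adjoint on $\SSS^*$. Its closure is bounded below, has compact resolvent, and has its eigenfunctions in $\SSS^*$. The eigenvalues $\lambda_0\leq\lambda_1\leq\dots$ and their counting function $N$ satisfy $\lambda_j\sim P(\mu_j)$ and
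\begin{align}
N(\lambda)&\sim c\,(P^{-1}(\lambda))^{2d/m},&\lambda_j&=P\big((j/c)^{m/(2d)}(1+o(1))\big),\label{as2}\\
N(\lambda)&\sim c\,(\widehat M^{-1}(\ln\lambda))^{2d/m},&\lambda_j&=\exp\widehat M\big((j/c)^{m/(2d)}(1+o(1))\big).\label{as3}
\end{align}
\end{theorem}

\begin{proof}
Put $f=P\circ a'$. By Theorem \ref{main} and Corollary \ref{op}, $\mathcal A=F^w+\sigma^w$ with $\sigma$ real and $\sigma\precsim f\jw^{-\rho}$. Hence $F+\sigma-\lambda$ is $f$-elliptic for every $\lambda$. This gives hypoellipticity and, by (C3), global regularity and the assertion about eigenfunctions.

Likewise $a-\mu_j$ is $\jw^m$-elliptic, so $u_j\in\SSS^*$, and Corollary \ref{op} gives $F^wu_j=P(\mu_j)u_j$. Thus the symmetric operator $F^w$ has an orthonormal eigenbasis in $\SSS^*$, with eigenvalues tending to $+\infty$. Its closure $T$ is therefore self-adjoint and bounded below, with compact resolvent. Since $P$ increases on $[0,\infty)$, the $j$-th eigenvalue of $T$ is $P(\mu_j)$ for all large $j$.

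Let $q$ be a parametrix of $F$. By (C2) and (C4), $\mathcal K=\sigma^wq^w$ is compact on $L^2$, and $\sigma^w\equiv\mathcal KF^w$. Given $\varepsilon>0$, choose the orthogonal projection $\Pi$ onto finitely many of the $u_j$ so that $\|\mathcal K(\Id-\Pi)\|\leq\varepsilon$. As $\Pi F^w$ is bounded,
\begin{equation}\label{rel}
\|\sigma^wu\|\leq\varepsilon\|Tu\|+C_\varepsilon\|u\|
\end{equation}
on $\SSS^*$, and by continuity on the domain $D(T)$. By the Kato-Rellich theorem \cite[Theorem X.12]{RS}, the closure $\overline{\mathcal A}$ is self-adjoint and bounded below, with domain $D(T)$. The graph norms of $\overline{\mathcal A}$ and $T$ are equivalent, so $\overline{\mathcal A}$ has compact resolvent.

Fix $t$ such that $T+t$ and $\overline{\mathcal A}+t$ are non-negative. The min-max principle for $(\overline{\mathcal A}+t)^2$ reads
\[
\lambda_j+t=\min_{\substack{V\subset D(T)\\ \dim V=j+1}}\ \max_{\substack{u\in V\\ \|u\|=1}}\|(\overline{\mathcal A}+t)u\|,
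\]
and the same formula holds for $T$. By \eqref{rel}, the numbers $\|(\overline{\mathcal A}+t)u\|$ and $\|(T+t)u\|$ differ by at most $\varepsilon\|(T+t)u\|+C'_\varepsilon$ when $\|u\|=1$. Hence $|\lambda_j-P(\mu_j)|\leq\varepsilon(P(\mu_j)+t)+C'_\varepsilon$ for large $j$. This proves $\lambda_j\sim P(\mu_j)$.

It remains to invert. Put $E(y)=e^{\widehat M(y)}=\sup_n\zeta_ny^n\leq P(y)$. This function is continuous, strictly increasing for large $y$, and grows faster than any power. Given $\theta>1$, choose $k$ with $\sum_{n\geq k}\theta^{-n}\leq1/4$. For large $y$,
\[
P(y)\leq\sum_{n<k}\zeta_ny^n+\tfrac14E(\theta y)\leq\tfrac12E(\theta y).
\]
So for $G=P$ or $G=E$, and large $j$,
\[
G(\mu_j/\theta)\leq\tfrac12P(\mu_j)\leq\lambda_j\leq2P(\mu_j)\leq G(\theta\mu_j).
\]
Thus $G^{-1}(\lambda_j)\sim\mu_j\sim(j/c)^{m/(2d)}$, and consequently $N(\lambda)\sim c\,(G^{-1}(\lambda))^{2d/m}$. These are \eqref{as2} and \eqref{as3}.
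\end{proof}

\section{Shubin-Sobolev spaces of infinite order}\label{sob}

From now on $\rho=1$ is allowed again. As in \cite{PPV}, a weight $g$ is \emph{admissible} if a $g$-elliptic symbol exists.

\begin{lemma}\label{adm}
A weight $g$ is admissible if and only if there is $C$ such that
\begin{equation}\label{slow}
C^{-1}\leq g(w)/g(v)\leq C\quad\mbox{whenever }|w-v|\leq\jv^\rho/2.
\end{equation}
In that case there is a positive $g$-elliptic symbol. In particular, products and quotients of admissible weights are admissible.
\end{lemma}

\begin{proof}
If $|w-v|\leq\jv^\rho/2$, then $\jv/2\leq\langle z\rangle\leq2\jv$ on the segment joining $v$ and $w$. A $g$-elliptic symbol $p$ satisfies $|p|\asymp g$ and $\nabla\ln|p(z)|=O(\langle z\rangle^{-\rho})$ at infinity. Integration along the segment gives \eqref{slow} for large $v$, and for bounded $v$ it follows from continuity.

Conversely, assume \eqref{slow}. By $(M.3)'$ there is a cut-off function $\chi\geq0$ of class $(A_p)$ which equals $1$ for $|z|\leq1/4$ and vanishes for $|z|\geq1/2$. Set
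\[
p(w)=\int_{\RR^{2d}}\chi\big((w-v)\jv^{-\rho}\big)\,g(v)\jv^{-2d\rho}\,dv.
\]
On the support of the integrand, $g(v)\asymp g(w)$, $\jw/2\leq\jv\leq2\jw$ and $|v-w|\leq\jw^\rho$. Hence $|D^\gamma p(w)|\leq C'2^{|\gamma|}\|D^\gamma\chi\|_{L^\infty}g(w)\jw^{-\rho|\gamma|}$, so $p\precsim g$. The first factor of the integrand equals $1$ for $|v-w|\leq\jw^\rho/8$, so $p/g$ has a positive lower bound.
\end{proof}

Let $p_g$ be $g$-elliptic, let $q_g$ be a parametrix, and put $S_g=q_g^wp_g^w-\Id$. The Shubin-Sobolev space of \cite{PPV} is
\[
H(g)=\{u\in\SSS'^*\,|\,p_g^wu\in L^2\},\qquad\|u\|_{H(g)}=\|p_g^wu\|+\|S_gu\|.
\]
The identity $u=q_g^wp_g^wu-S_gu$ shows that $H(g)$ is continuously included in $\SSS'^*$ and is complete. It also contains $\SSS^*$ continuously. Hence regularising operators are compact between any two such spaces.

\begin{lemma}\label{map}
Let $g,k$ be admissible and $p\precsim g/k$. Then $p^w:H(g)\to H(k)$ is bounded. If $p$ is real and $g/k$-elliptic, this operator is Fredholm of index zero.
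\end{lemma}

\begin{proof}
We have $p_k^wp^w\equiv(p_k^wp^wq_g^w)p_g^w$, and the operator in parentheses is bounded on $L^2$ by (C2) and (C4). Also $S_kp^w$ is regularising. This proves boundedness.

In the elliptic case, a parametrix $q^w:H(k)\to H(g)$ inverts $p^w$ modulo compact operators, so $p^w$ is Fredholm. By global regularity, its kernel is $\mathcal N=\{u\in\SSS'^*\,|\,p^wu=0\}\subset\SSS^*$. Let $\ell\in H(k)'$ annihilate the range. Then $\ell(v)=\ell(v-p^wq^wv)$, so $\ell$ is determined by its restriction $\phi\in\SSS'^*$ to $\SSS^*$. Since $p^w$ is formally self-adjoint, $\overline\phi\in\mathcal N$. Conversely, each $\overline\phi\in\mathcal N$ defines a functional $v\mapsto\langle v,\phi\rangle$ annihilating the range. Thus the kernel and cokernel have the same dimension.
\end{proof}

Taking $p=1$ and $k=g$ shows that $H(g)$ does not depend on $p_g$ and $q_g$, up to equivalence of norms. In particular, $H(1)=L^2$.

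\section{The index formula}

A choice of basis identifies the $V$-valued symbols and spaces of \cite{PPV} with matrices of symbols and with $H(g)^\nu$, where $\nu=\dim V$. The following is \cite[Theorem 5.10]{PPV} without the assumption that $f$ is comparable to a radial function.

\begin{theorem}\label{index}
Let $f$ be admissible. Let $\mathbf a$ be a $\nu\times\nu$ matrix whose entries are $\precsim f$, and suppose that $|\det\mathbf a|\geq\delta f^\nu$ on $Q_B^c$ for some $\delta,B>0$. Then, for every admissible $g$, the operator $\mathbf a^w:H(g)^\nu\to H(g/f)^\nu$ is Fredholm. For any $R\geq2B$ its index is the integral $I_R(\mathbf a)$ in \eqref{FH}; in particular, it is independent of $g$.
\end{theorem}

\begin{proof}
By Lemma \ref{adm}, choose a positive $1/g$-elliptic symbol $p_1$ and a positive $g/f$-elliptic symbol $p_2$. By Lemma \ref{map}, all the maps in
\[
(L^2)^\nu\xrightarrow{\ p_1^w\ }H(g)^\nu\xrightarrow{\ \mathbf a^w\ }H(g/f)^\nu\xrightarrow{\ p_2^w\ }(L^2)^\nu
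\]
are bounded, and the outer two are Fredholm of index zero. By (C2) and (C4), the composition differs by a compact operator from $\mathbf c^w$, where $\mathbf c=p_1p_2\mathbf a$. The entries of $\mathbf c$ are $\precsim1$, and $|\det\mathbf c|$ is bounded away from zero on $Q_B^c\supset\{|w|\geq R\}$. By Subsection \ref{classical}, $\mathbf c^w$ is Fredholm with index $I_R(\mathbf c)$. Hence so is $\mathbf a^w$.

It remains to check that $I_R(\mathbf c)=I_R(\mathbf a)$. Put $\omega=\mathbf a^{-1}d\mathbf a$ and $\varphi=\ln(p_1p_2)$, so that $\mathbf c^{-1}d\mathbf c=\omega+d\varphi$. The scalar one-form $d\varphi$ anticommutes with $\omega$ and with itself, whence $(\omega+d\varphi)^2=\omega^2$. Moreover, $\omega^2=-d\omega$ is closed. Therefore
\[
\operatorname{tr}(\omega+d\varphi)^{2d-1}=\operatorname{tr}\omega^{2d-1}+d\big(\varphi\operatorname{tr}\omega^{2d-2}\big),
\]
and Stokes' theorem on the sphere completes the proof.
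\end{proof}

\end{document}
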